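# On the Capacity of Time- and Frequency-Selective Fading Channels with Memory in Both Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coherent Gaussian channel in which the signal undergoes frequency-selective fading followed by time-selective fading. Tulino, Caire, Shamai and Verdú gave a closed-form capacity for this channel when one of the two fading processes is i.i.d. Here we settle the case in which both have memory. Their formula remains valid whenever one process forgets its remote past, however slowly, and the other has no spectral lines. The same holds for the capacity with transmitter knowledge of the frequency response, when the first condition is met in time. The proof rests on a necessary and sufficient condition for a family of matrices to be asymptotically free from random diagonal matrices with memory. We also show that weak mixing of both processes is not enough, since the entire diversity gain can then be lost. For Rayleigh fading with arbitrary delay and Doppler profiles, we determine exactly when the formula holds.

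## I. Introduction

A wideband signal sent over a mobile link is filtered by multipath propagation and modulated by shadowing, motion or bursts of interference. The first effect is diagonal in the frequency domain and the second is diagonal in the time domain. When both are present, no fixed basis splits the channel into scalar channels, and capacity depends on the spectrum of a product of noncommuting random matrices.

Tulino, Caire, Shamai and Verdú [1] introduced a model for this situation. They proved that the two matrices are asymptotically free if one fading process is i.i.d. and the other is sufficiently mixing, and they derived a closed-form capacity. The i.i.d. assumption is restrictive: it requires a coherence time of one sample or a coherence bandwidth of one subcarrier.

Later work enlarged the class of matrices but kept independence or permutation invariance. Farrell [2] treated random submatrices of the Fourier matrix. Anderson and Farrell [3] obtained freeness from Hadamard matrices and random signed permutations, and Au et al. [4] proved freeness over the diagonal for permutation-invariant families. Kunisky [5] proved a conjecture of Haikin, Zamir and Gavish [6] on i.i.d. subsets of tight frames, assuming coherence $n^{-1/2+o(1)}$. In the negative direction, Desgroseilliers, Lévêque and Male [7] gave a criterion that rules out freeness from an i.i.d. diagonal matrix. For ergodic channels with finitely many taps, Hachem, Hardy and Shamai [8] represent the mutual information through an auxiliary matrix-valued process. To our knowledge, it has remained open whether the formula of [1] holds when both processes have memory.

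***Main Contributions:*** We prove that a family of matrices is asymptotically free from every diagonal process that forgets its past if and only if an entrywise fourth-moment quantity tends to zero. No rate is required, either for the memory or for the matrix entries. We use this to find the capacity with memory in both domains, covering Markov erasures, Jakes fading and rich Rayleigh multipath. We then find the smallest capacity among all ergodic fading pairs with given marginals, and show that a weakly mixing pair attains it. Finally, we give a necessary and sufficient condition for the formula under Rayleigh fading.

***Organization:*** Section II introduces the dependence conditions and Section III presents the channel. Section IV states the freeness theorem, and Sections V and VI state the capacity results. Section VII gives examples and Section VIII concludes. All proofs are in the appendices.

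## II. Preliminaries

### A. Notations

Logarithms are natural. Matrices are $n\times n$, indexed by $0,\dots,n-1$, and their dependence on $n$ is usually suppressed. Limits are taken as $n\to\infty$ unless stated otherwise. We write $\operatorname{tr}=\frac1n\operatorname{Tr}$, use $\|M\|$ for the operator norm, and set

$$\|M\|_2^2=\operatorname{tr}M^*M,\qquad \Lambda(M)=\frac1n\sum_{i,j}|M_{ij}|^4 .$$

Note that $\Lambda(M)\le\|M\|^2\max_{i,j}|M_{ij}|^2$. The Fourier matrix is $F_{kt}=n^{-1/2}e^{-2\pi ikt/n}$. A *test function* is a bounded complex Borel function.

### B. Forgetful Processes and Line-Free Arrays

**Definition 1** (Mixingale [9], [10]). A bounded sequence of random variables $(d_t)_{t\in\mathbb Z}$ is a *mixingale* for a filtration $(\mathcal F_t)$ if, as $m\to\infty$,

$$\sup_t\Big(\mathbb E\big|\mathbb E[d_t|\mathcal F_{t-m}]\big|+\mathbb E\big|d_t-\mathbb E[d_t|\mathcal F_{t+m}]\big|\Big)\to0 .$$

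**Definition 2** (Forgetful process). A sequence $X=(X_t)_{t\in\mathbb Z}$ of identically distributed random vectors is *forgetful* if there is a filtration for which $f(X_t)-\mathbb Ef(X_0)$ is a mixingale for every test function $f$.

If $X'$ is an independent copy of a forgetful $X$, then $(X,X')$ is forgetful for the product filtration. This is immediate for test functions $f(x)g(x')$, and the general case follows by $L^1$ approximation.

**Definition 3** (Line-free array). For each $n$, let $Z_0,\dots,Z_{n-1}$ be random variables with a common marginal law that does not depend on $n$. The array is *line-free* if every test function with $\mathbb Ef(Z_0)=0$ satisfies

$$\max_{0\le l<n}\Big|\frac1n\sum_{k=0}^{n-1}f(Z_k)e^{2\pi ikl/n}\Big|\to0\quad\text{in probability}.$$

**Proposition 1.**

(a) *Let $Z$ be stationary with trivial tail $\bigcap_t\sigma(Z_s:s\le t)$. Then $X_t=\phi((Z_{t+s})_{s\in\mathbb Z})$ is forgetful for every measurable $\phi$.*

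(b) *The first $n$ samples of a stationary weakly mixing process form a line-free array.*

(c) *Let $Z_k=\sum_{l=0}^{n-1}h_le^{-2\pi ikl/n}$, with independent taps $h_l\sim\mathcal{CN}(0,p_l)$ and $\sum_lp_l=1$. If $\max_lp_l\to0$, the array is line-free.*

*Proof:* See Appendix E.

Part (a) covers all stationary strongly mixing processes. It also covers every stationary Gaussian process with a spectral density, since such a process is a two-sided moving average of i.i.d. variables. In particular, bandlimited Jakes fading is forgetful.

### C. Flat Algebras and Asymptotic Freeness

By an *algebra* $\mathcal B$ we mean a set of sequences of random matrices, each sequence bounded in operator norm by a constant. We require that $\mathcal B$ contain $I$ and be closed under adjoints, products and linear combinations. Put

$$B^\circ=B-(\operatorname{tr}B)I,\qquad D_X(f)=\operatorname{diag}\big(f(X_0),\dots,f(X_{n-1})\big).$$

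**Definition 4.** The algebra $\mathcal B$ is *flat* if $\mathbb E\Lambda(B^\circ)\to0$ for every $B\in\mathcal B$.

**Definition 5.** The algebra $\mathcal B$ is *asymptotically free from $X$* if $\operatorname{tr}W\to0$ in probability for every nonempty product $W$ whose factors alternate between matrices $B^\circ$ with $B\in\mathcal B$ and matrices $D_X(f)$ with $\mathbb Ef(X_0)=0$.

## III. Model and Problem Formulation

### A. Problem Formulation

As in [1], a codeword $x\in\mathbb C^n$ produces the output

$$y=\sqrt\gamma\,AHx+z,\qquad A=\operatorname{diag}(A_t),\qquad H=F^*\operatorname{diag}(G_k)F. \tag{1}$$

Here $\gamma>0$, the noise is $z\sim\mathcal{CN}(0,I)$, the time fading is $(A_t)$, and the frequency fading is $G=(G_k)$.

A code of rate $R$ maps a uniform message from a set of size $\lceil e^{nR}\rceil$ to a codeword with $\|x\|^2\le n$. The decoder observes $(y,A,G)$. A rate is achievable if there are codes of that rate, one for each $n$, whose average error probabilities tend to zero. We denote the capacity by $C$ when the encoder does not know the fading, and by $C_G$ when it knows $G$.

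*Assumption 1:* The message, $A$, $G$ and $z$ are independent. The laws of $A_t$ and $G_k$ do not depend on $t$, $k$ or $n$. The power gains $a=|A_0|^2$ and $b=|G_0|^2$ have finite, positive means.

*Assumption 2:* One of the two fading arrays consists of the first $n$ samples of a forgetful process, and the other is line-free.

Assumption 1 is in force throughout.

### B. The Memoryless Benchmark

There is a unique triple $s_a,s_b>0$, $\eta\in(0,1)$ satisfying

$$\mathbb E\frac1{1+s_aa}=\mathbb E\frac1{1+s_bb}=\eta,\qquad s_as_b\,\eta=\gamma(1-\eta), \tag{2}$$

as verified in Appendix B. Define

$$\mathcal I(a,b)=\mathbb E\log(1+s_aa)+\mathbb E\log(1+s_bb)+\log\eta, \tag{3}$$

with $\mathcal I=0$ if either argument vanishes almost surely. Up to a change of variables, (3) is the capacity formula of [1].

## IV. Asymptotic Freeness in the Presence of Memory

**Theorem 1.** *For an algebra $\mathcal B$, the following are equivalent.*

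1. *$\mathcal B$ is flat.*
2. *$\mathcal B$ is asymptotically free from every forgetful process independent of it.*
3. *$\mathcal B$ is asymptotically free from an independent sequence of i.i.d. uniform signs.*

*Proof:* See Appendix A.

**Comment 1** (Why Memory Requires a Different Argument). Suppose a trace contains $k$ matrices with entries of size $n^{-1/2}$. The absolute values of its terms can sum to $n^{k/2-1}$. With independent diagonal entries, most terms have expectation exactly zero. With memory they do not, and qualitative mixing cannot offset a power of $n$.

We instead reveal the diagonal in time order and separate the newest sample from the past by a gap of fixed length, as in martingale approximation [11]. Terms that use two samples from the gap contain an entry of a shorter product, which is small by induction. The remaining terms are nearly martingale increments.

**Comment 2** (Relationship with Earlier Criteria). The main assertion is $1\Rightarrow2$. The implication $3\Rightarrow1$ is a short moment calculation, and [7] is an earlier obstruction of this kind.

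**Comment 3** (Frames with Bursty Erasures). Let $\Pi$ be the Gram projection of a tight frame, with $\max_{i,j}|(\Pi-\beta I)_{ij}|\to0$. The span of $I$ and $\Pi$ is then flat. Hence, for any forgetful $\{0,1\}$-valued selection process with diagonal matrix $D$, the spectrum of $D\Pi D$ converges to the law for two free projections, which is Wachter's MANOVA law. For deterministic frames, this removes both the independence and the coherence rate assumed in [5].

## V. Capacity Characterization When One Fading Process Is Forgetful

**Theorem 2.** *Under Assumption 2, for every $\gamma>0$,*

$$C=\mathcal I(a,b). \tag{4}$$

*If the time fading is forgetful and the frequency fading is line-free, then also*

$$C_G=\sup_\varphi\ \mathcal I\big(a,\varphi(G_0)\,b\big), \tag{5}$$

*where the supremum is over test functions $\varphi\ge0$ with $\mathbb E\varphi(G_0)\le1$.*

*Proof:* See Appendix B.

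**Comment 4** (Optimal Inputs). Both capacities depend only on the marginal laws. Thus (5) equals its value for i.i.d. fading, for which [1] identifies the optimal allocation as waterfilling at a reduced SNR. The converse allows every input covariance, including covariances designed to exploit the memory.

## VI. Capacity Characterization Without Forgetfulness

Let $C_0=\mathbb E\log(1+\gamma ab)$, with $a$ and $b$ independent. This is the capacity obtained when both gains act in the same domain.

**Theorem 3.** *Fix the marginal laws. If both fading processes are stationary and ergodic, then $C\ge C_0$. There is a pair of stationary weakly mixing processes for which $C=C_0$ at every $\gamma$. If neither $a$ nor $b$ is constant, then $C_0<\mathcal I(a,b)$.*

*Proof:* See Appendix C.

By Proposition 1(b), it is therefore not enough that both arrays be line-free.

For Rayleigh fading there is an exact criterion, which also allows both coherence lengths to grow with $n$. Let

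$$A_t=\sum_{j=0}^{n-1}g_je^{2\pi ijt/n},\qquad G_k=\sum_{l=0}^{n-1}h_le^{-2\pi ikl/n}, \tag{6}$$

where $g_j\sim\mathcal{CN}(0,w_j)$ and $h_l\sim\mathcal{CN}(0,p_l)$ are all independent. The Doppler profile $w$ and the delay profile $p$ are arbitrary probability vectors depending on $n$. Define

$$\kappa_n=\sum_{l,l'}p_lp_{l'}\Big|\sum_jw_je^{2\pi ij(l-l')/n}\Big|^2 .$$

**Theorem 4.** *For the fading (6), $C=\mathcal I(a,b)$ holds for every $\gamma>0$ if and only if $\kappa_n\to0$.*

*Proof:* See Appendix D.

**Comment 5** (Elaboration on the Condition). The number $\kappa_n$ is the mean squared correlation of the time fading across the delay difference of two random paths. For profiles uniform on $L$ consecutive taps and $L'$ consecutive Doppler bins, it is of order $\min\{1,n/(LL')\}$. The formula then holds exactly when the delay–Doppler spread $LL'/n$ tends to infinity.

## VII. Examples and Discussion

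### A. On–Off Fading

Let $A_t$ and $G_k$ equal $0$ or $1$ with probability $\frac12$ each. Then (2) gives $s_a=s_b=\sqrt{1+\gamma}-1$. Three channels with these marginals behave as follows.

| Time and frequency fading | Capacity | Pre-log | Bits at 20 dB |
|---|---|---|---|
| Two stationary irreducible aperiodic Markov chains | $\log\frac{1+\sqrt{1+\gamma}}2$ | $1/2$ | $2.47$ |
| I.i.d. in time, alternating with random phase in frequency | $\le\frac14\log(1+\frac\gamma2)+\frac18\log(1+\gamma)$ | $\le3/8$ | $\le2.26$ |
| The weakly mixing pair of Theorem 3 | $\frac14\log(1+\gamma)$ | $1/4$ | $1.66$ |

The first row holds however long the mean bursts are. For the second row, take $n$ even. Then $H$ splits into blocks $\frac12\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$ on the pairs $\{t,t+n/2\}$, and Lemma B.1(b),(c) gives the bound. Hence the line-free hypothesis cannot be dropped from Theorem 2.

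### B. Jakes Fading over Rich Multipath

Let the time fading be unit-power Rayleigh with any fixed Doppler density, and let the frequency fading be as in Proposition 1(c). Theorem 2 gives the capacity in terms of a parameter $s>0$:

$$\eta=\frac{e^{1/s}E_1(1/s)}s,\qquad \gamma=\frac{s^2\eta}{1-\eta},\qquad C=2s\eta+\log\eta,$$

where $E_1$ is the exponential integral. Neither profile enters the answer.

## VIII. Conclusions

The capacity formula for time- and frequency-selective fading does not need either process to be memoryless. It suffices that one process be forgetful and the other line-free, and neither hypothesis can simply be removed. For Rayleigh fading, a single coefficient decides whether the formula holds. We do not characterize the capacity of general non-Gaussian pairs in which neither process is forgetful, nor give a formula when spectral lines are present.

## Appendix A: Proof of Theorem 1

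### A. A Measure of Large Entries

With $\pi$ ranging over permutations, define

$$\delta(M)=\max_\pi\frac1n\sum_i\min\{1,|M_{i\pi(i)}|\}.$$

This quantity is subadditive and monotone in the moduli of the entries. Hölder's inequality gives

$$\delta(M)\le\min\{\|M\|_2,\ \Lambda(M)^{1/4}\}. \tag{A.1}$$

Let $V$ have nonnegative entries, with all row and column sums at most $K$. Then $V/K$ is dominated entrywise by a doubly stochastic matrix, so Birkhoff's theorem gives

$$\frac1n\sum_{i,j}V_{ij}\min\{1,|M_{ij}|\}\le K\delta(M). \tag{A.2}$$

### B. The Main Estimate

**Lemma A.1.** *Let $d^{(1)},\dots,d^{(k)}$ be mixingales for a common filtration, bounded by $1$, and let $D_r=\operatorname{diag}(d^{(r)}_t)_{0\le t<n}$. Let $B_0,\dots,B_k$ be deterministic, with $\|B_r\|\le1$ and $\delta(B_r)\to0$. Then*

$$\mathbb E\,\delta(B_0D_1B_1\cdots D_kB_k)\to0 .$$

*Proof:* *Step 1: Reduction to adapted sequences.* Replace each $d_t^{(r)}$ by $\mathbb E[d^{(r)}_t|\mathcal F_{t+m_0}]$. The change in the product has $\|\cdot\|_2$-norm at most the sum of those of the changes in the $D_r$. Its expectation tends to zero as $m_0\to\infty$, uniformly in $n$. By (A.1), after shifting the filtration, we may assume that $d^{(r)}_t$ is $\mathcal F_t$-measurable and that

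$$\epsilon_m:=\sup_{r,t}\mathbb E\big|\mathbb E[d_t^{(r)}|\mathcal F_{t-m}]\big|\to0\quad\text{as }m\to\infty .$$

*Step 2: The induction hypothesis.* Let $P_s$ project onto the coordinates at most $s$, with $P_s=0$ for $s<0$. For $0\le u\le v\le k$, put

$$W_{u,v}(s)=B_uD_{u+1}P_sB_{u+1}\cdots D_vP_sB_v,\qquad W_{u,u}(s)=B_u .$$

This is an $\mathcal F_s$-measurable contraction. Let $\overline W_{u,v}$ be the matrix with entries $\max_s|W_{u,v}(s)_{ij}|$. We prove by induction on $v-u$ that

$$\mathbb E\,\delta(\overline W_{u,v})\to0. \tag{A.3}$$

This implies the lemma, since $P_{n-1}=I$. The case $u=v$ is the hypothesis. For the inductive step, relabel so that $(u,v)=(0,k)$ with $k\ge1$, and assume (A.3) for all shorter products.

*Step 3: Decomposition of the increments.* We have $W_{0,k}(-1)=0$. The $(i,j)$ entry of $W_{0,k}(s)-W_{0,k}(s-1)$ is the sum of

$$(B_0)_{it_1}d^{(1)}_{t_1}(B_1)_{t_1t_2}\cdots d^{(k)}_{t_k}(B_k)_{t_kj}$$

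over all tuples with $\max_rt_r=s$.

Fix $m\ge1$, and call position $r$ *recent* if $t_r>s-m$. Group the tuples by their recent positions $r_1<\dots<r_l$ and offsets $e_h=s-t_{r_h}$. The offsets lie in $\{0,\dots,m-1\}$ and at least one is zero. There are at most $(m+1)^k$ groups.

Summing over the other indices shows that a group contributes $\alpha_{is}c_s\beta_{sj}$, where

$$\alpha_{is}=W_{0,r_1-1}(s-m)_{i,\,s-e_1},\qquad \beta_{sj}=W_{r_l,k}(s-m)_{s-e_l,\,j},$$

$$c_s=\prod_{h=1}^ld^{(r_h)}_{s-e_h}\prod_{h=1}^{l-1}W_{r_h,r_{h+1}-1}(s-m)_{s-e_h,\,s-e_{h+1}} .$$

Matrix entries with a negative index are read as zero. All products appearing here are shorter than $W_{0,k}$. The variables $\alpha_{is}$ and $\beta_{sj}$ are $\mathcal F_{s-m}$-measurable, and

$$\sum_i|\alpha_{is}|^2\le1,\qquad\sum_j|\beta_{sj}|^2\le1. \tag{A.4}$$

For a given group and any sequence $c$, define

$$N[c]_{ij}=\max_{T<n}\Big|\sum_{s=0}^T\alpha_{is}c_s\beta_{sj}\Big|.$$

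Then $\delta(\overline W_{0,k})$ is at most the sum of $\delta(N[c])$ over the groups. By (A.4) and Cauchy–Schwarz, $\sum_i|\alpha_{is}\beta_{s\pi(i)}|\le1$ for every permutation $\pi$. Hence

$$\delta(N[c])\le\frac1n\sum_s|c_s|. \tag{A.5}$$

*Step 4: Groups with $l\ge2$.* Here $|c_s|\le(\overline W_{r_1,r_2-1})_{s-e_1,s-e_2}\le1$. As $s$ varies, these entries lie in distinct rows and distinct columns. By (A.5),

$$\delta(N[c])\le\delta(\overline W_{r_1,r_2-1}),$$

and the expectation of the right side tends to zero by induction.

*Step 5: Groups with $l=1$.* There are $k$ such groups. In the one with recent position $r$, we have $e_1=0$ and $c_s=d_s^{(r)}$. Write $c_s=\zeta_s+\xi_s$ with $\zeta_s=\mathbb E[c_s|\mathcal F_{s-m}]$. By (A.5), $\mathbb E\delta(N[\zeta])\le\epsilon_m$.

To handle $\xi$, fix $K\ge1$ and set

$$\tilde\alpha_{is}=\alpha_{is}\mathbf 1\Big\{\sum_{t\le s}|\alpha_{it}|^2\le K\Big\},\qquad \tilde\beta_{sj}=\beta_{sj}\mathbf 1\Big\{\sum_{t\le s}|\beta_{tj}|^2\le K\Big\}.$$

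These variables are still $\mathcal F_{s-m}$-measurable. By (A.4), the truncation affects at most $n/K$ rows of $\alpha$ and at most $n/K$ columns of $\beta$. Let $\tilde N$ denote $N[\xi]$ computed with the truncated arrays. Then (A.1) gives

$$\delta(N[\xi])\le\frac2K+\Lambda(\tilde N)^{1/4}. \tag{A.6}$$

Put $U_{is}=|\tilde\alpha_{is}|^2$ and $V_{sj}=|\tilde\beta_{sj}|^2$. Along each residue class of $s$ modulo $m$, the terms $\tilde\alpha_{is}\xi_s\tilde\beta_{sj}$ are martingale differences, and $|\xi_s|\le2$. The Burkholder–Davis–Gundy inequality [12] bounds the fourth moment of the maximum of a martingale by a universal constant times the second moment of its sum of squared increments. Summing over the $m$ classes by Minkowski's inequality, we obtain

$$\mathbb E\tilde N_{ij}^4\le c_*m^4\,\mathbb E\big[(UV)_{ij}^2\big]$$

for a universal constant $c_*$.

The row sums of $U$ are at most $K$ and its column sums are at most $1$, so $\|U\|^2\le K$. The row and column sums of $V$ are at most $K$, and $V_{sj}\le(\overline W_{r,k})_{sj}\le1$. Thus (A.2) gives $\|V\|_2^2\le K\delta(\overline W_{r,k})$. By induction,

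$$\mathbb E\Lambda(\tilde N)\le c_*m^4\,\mathbb E\|UV\|_2^2\le c_*m^4K^2\,\mathbb E\delta(\overline W_{r,k})\to0 .$$

Combining this with (A.6) and Step 4 yields

$$\limsup_n\mathbb E\delta(\overline W_{0,k})\le k(\epsilon_m+2/K).$$

Letting $m,K\to\infty$ proves (A.3). ∎

### C. Completion of the Proof

*$1\Rightarrow2$.* Rescale the factors of an alternating product $W$ to have norm at most $1$. If $W$ is a single diagonal factor, then $\operatorname{tr}W\to0$ by the weak law of large numbers for bounded mixingales [10].

Otherwise, remove any diagonal factors from the two ends, leaving $W'=B_0^\circ D_1\cdots D_kB_k^\circ$. Then

$$|\operatorname{tr}W|\le\frac1n\sum_i|W'_{ii}|\le\delta(W').$$

For deterministic $\mathcal B$, apply (A.1) and Lemma A.1. For random $\mathcal B$, every subsequence has a further subsequence along which the finitely many $\Lambda(B_r^\circ)$ tend to zero almost surely. Condition on these matrices, apply the lemma, and use bounded convergence.

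*$2\Rightarrow3$.* An i.i.d. sequence is forgetful.

*$3\Rightarrow1$.* Let $B$ be a centered element, scaled so that $\|B\|\le1$, and let $\Delta$ be its diagonal part. Let $D$ be the diagonal matrix of signs. Freeness gives $\mathbb E\|\Delta\|_2^2=\mathbb E\operatorname{tr}(DBDB^*)\to0$. Expanding the fourth moment of the signs gives

$$\mathbb E\operatorname{tr}\big[(DBDB^*)^2\big]=\mathbb E\Big[\Lambda(B)+\operatorname{tr}\big[(\Delta B^*)^2\big]+\operatorname{tr}\big[(B\Delta^*)^2\big]-2\Lambda(\Delta)\Big].$$

The left side tends to zero, and the last three terms on the right have total modulus at most $4\|\Delta\|_2^2$. Hence $\mathbb E\Lambda(B)\to0$. ∎

## Appendix B: Proof of Theorem 2

For $\Sigma\succeq0$, write $J(\Sigma)=\frac1n\log\det(I+\gamma AH\Sigma H^*A^*)$. For test functions, write $f(A)=\operatorname{diag}(f(A_t))$ and $g(H)=F^*\operatorname{diag}(g(G_k))F$.

### A. Coding and Truncation

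The first lemma uses standard information-density arguments [13], [14].

**Lemma B.1.**

(a) *Let $0<\rho<1$. If $\Pr(J(\rho I)<R)\to0$, then $C\ge R$. If the frequency fading is line-free, the same holds for $C_G$ with $\rho\varphi(H)$ in place of $\rho I$, for $\varphi$ as in (5).*

(b) *We have $C\le\liminf_n\sup_\Sigma\mathbb EJ(\Sigma)$, where $\Sigma\succeq0$ is deterministic and $\operatorname{tr}\Sigma\le1$. The same holds for $C_G$ if $\Sigma$ may depend on $G$.*

(c) *If the laws of both fading vectors are invariant under cyclic shifts, then $\Sigma=I$ maximizes $\mathbb EJ(\Sigma)$ among these deterministic matrices.*

*Proof:* (a) Let $\Sigma$ be the stated covariance. Draw independent codewords $u\sim\mathcal{CN}(0,I)$ and send $\Sigma^{1/2}u$, or zero if this violates the power constraint. The probability of a violation tends to zero. Given the fading, the information density is

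$$nJ(\Sigma)+y^*(I+\gamma AH\Sigma H^*A^*)^{-1}y-\|z\|^2 .$$

Each of the last two terms has mean $n$ and variance $n$. Chebyshev's inequality and threshold decoding show that every rate below $R$ is achievable.

(b) Apply Fano's inequality and the Gaussian entropy bound, with $\Sigma=\mathbb E[xx^*|G]$.

(c) The function $\mathbb EJ$ is concave and is invariant under conjugation of $\Sigma$ by cyclic shifts and modulations. The average of these conjugates is $(\operatorname{tr}\Sigma)I$. ∎

For $K\ge1$, let $A^K$, $H^K$ and $\Sigma^K$ be obtained by replacing eigenvalues of modulus above $K$ with zero. Let $J^K$ denote $J$ computed from these three matrices, and let $a^K,b^K$ be the truncated power gains.

**Lemma B.2.** *There are numbers $\omega_K\to0$ such that $\mathbb E|J(\Sigma)-J^K(\Sigma)|\le\omega_K$ for all $n$ and all random $\Sigma\succeq0$ with $\operatorname{tr}\Sigma\le1$.*

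*Proof:* The matrices $AH\Sigma^{1/2}$ and $A^KH^K(\Sigma^K)^{1/2}$ differ by a matrix of rank $r$, where

$$\mathbb E\,r/n\le\theta_K:=\Pr(|A_0|>K)+\Pr(|G_0|>K)+1/K .$$

By Hölder's inequality for singular values [15], the singular values $\sigma_i$ of either matrix satisfy

$$\frac1n\sum_i(\gamma\sigma_i^2)^{1/3}\le Y:=(\gamma\operatorname{tr}A^*A\cdot\operatorname{tr}H^*H)^{1/3}.$$

By interlacing, $|J-J^K|$ is at most the contribution of the $r$ largest singular values of one of the two matrices. Since $\log(1+x)\le3\log(1+x^{1/3})$, this contribution is at most $3\frac rn\log(1+nY/r)$. The function $x\log(1+y/x)$ is jointly concave and increasing in each variable, so we may take

$$\omega_K=3\theta_K\log\big(1+(\gamma\,\mathbb Ea\,\mathbb Eb)^{1/3}/\theta_K\big).\qquad∎$$

### B. Averages of Polynomials

A *polynomial* is a fixed finite linear combination of products of matrices $f(A)$ and $g(H)$. Let $\tau(W)$ denote the trace of the polynomial $W$ evaluated on free normal variables with the laws of $A_0$ and $G_0$.

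**Lemma B.3.** *Under Assumption 2, every polynomial $W$ satisfies $\operatorname{tr}W\to\tau(W)$ in probability and $\|\mathbb EW-\tau(W)I\|_2\to0$. If the time fading is forgetful and the frequency fading is line-free, there is also a test function $\psi$ such that*

$$\mathbb E\big\|\mathbb E[W|G]-\psi(H)\big\|_2\to0. \tag{B.1}$$

*Proof:* Suppose the time fading is the forgetful one. The other case follows by conjugating with $F$ and exchanging roles.

By Definition 3, the entries of $g(H)-\mathbb Eg(G_0)I$ tend to zero uniformly, in probability. The algebra $\{g(H)\}$ is therefore flat, and $\operatorname{tr}g(H)\to\mathbb Eg(G_0)$.

Repeatedly split the factors of $W$ into means and centered parts, and merge neighbors of the same type. This writes $W$ as $\tau(W)I$ plus a linear combination of alternating centered products. Theorem 1 gives the first assertion.

Collect $\tau(W)I$ and the products consisting of a single factor $g(H)$ into $\psi(H)$. Every remaining product equals $V=D_1B_1\cdots B_{k-1}D_k$, up to functions of $H$ at its ends. Here the $D_r$ are centered functions of $A$, and the $B_r$ are centered functions of $H$.

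If $k=1$, then $\mathbb E[V|G]=0$. For $k\ge2$, let primes denote an independent copy of the time fading. Then

$$\mathbb E\|\mathbb E[V|G]\|_2^2=\mathbb E\operatorname{tr}\big[(D_1'^*D_1)B_1\cdots B_{k-1}(D_kD_k'^*)B_{k-1}^*\cdots B_1^*\big].$$

This is an alternating centered product for the forgetful process $(A_t,A_t')$, so it tends to zero by Theorem 1. This proves (B.1). The remaining assertion follows because $\mathbb E\psi(H)=\tau(W)I$. ∎

### C. The Limit for White Inputs

We first verify the claim about (2). For $\max\{\Pr(a=0),\Pr(b=0)\}<\eta<1$, its first two equations define continuous, strictly decreasing functions $s_a(\eta)$ and $s_b(\eta)$. Put

$$S_a(\eta)=\frac{s_a\eta}{1-\eta}=\frac{\mathbb E[(1+s_aa)^{-1}]}{\mathbb E[a(1+s_aa)^{-1}]},$$

and define $S_b$ in the same way. Increasing $s_a$ tilts the weights toward smaller $a$. Hence $S_a$ is nondecreasing in $s_a$ and is at least $1/\mathbb Ea$.

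The last equation in (2) reads $\gamma=S_as_b=S_bs_a$. This expression decreases strictly from $\infty$ to $0$ as $\eta$ increases, which gives existence and uniqueness. The same monotonicity shows that the solutions for $(a^K,b^K)$ converge to the solution for $(a,b)$. By dominated convergence, $\mathcal I(a^K,b^K)\to\mathcal I(a,b)$.

Now suppose the fading is bounded. By Lemma B.3 and polynomial approximation, $J(I)$ converges in $L^1$ to $\int\log(1+\gamma x)\,d\mu(x)$, where $\mu$ is the free multiplicative convolution of the laws of $a$ and $b$.

The quantity $S_a(\eta)$ is the $S$-transform of $a$ at $\eta-1$. Voiculescu's theorem [16] states that $S$-transforms multiply under this convolution. With analytic continuation, this shows that $\int(1+\gamma x)^{-1}d\mu$ is the number $\eta$ in (2).

Differentiating (3) along (2) gives $d\mathcal I/d\gamma=(1-\eta)/\gamma$. This is also the derivative of $\int\log(1+\gamma x)\,d\mu$, and both functions vanish as $\gamma\to0$. They are therefore equal. Lemma B.2 removes the boundedness assumption, and we obtain

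$$J(I)\to\mathcal I(a,b)\quad\text{in }L^1. \tag{B.2}$$

Apply (B.2) to the frequency fading $\sqrt{\rho\varphi(G_k)}\,G_k$, taking $\varphi=1$ for (4). Lemma B.1(a), followed by $\rho\uparrow1$, proves achievability of (4) and (5).

### D. The Converse

By Lemmas B.1(b) and B.2, it suffices to fix $K$ and bound $\mathbb EJ(\Sigma)$ for the truncated channel $M=A^KH^K$, with $\|\Sigma\|\le K$ and $\operatorname{tr}\Sigma\le1$. For $\Sigma_0=\varphi(H)$, concavity gives

$$J(\Sigma)\le J(\Sigma_0)+\operatorname{tr}\big[\nabla(\Sigma-\Sigma_0)\big],\qquad \nabla=\gamma M^*(I+\gamma M\Sigma_0M^*)^{-1}M\succeq0. \tag{B.3}$$

Given $\epsilon>0$, approximate $1/(1+x)$ on a bounded interval to obtain a Hermitian polynomial $W$ with $\|\nabla-W\|\le\epsilon$ for all $n$.

*Converse for (4).* Take $\Sigma_0=I$, and note that $\tau(W)\ge-\epsilon$. Since $\Sigma$ is deterministic, Lemma B.3 gives, uniformly in $\Sigma$,

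$$\mathbb E\operatorname{tr}[\nabla(\Sigma-I)]\le\tau(W)(\operatorname{tr}\Sigma-1)+2\epsilon+o(1)\le3\epsilon+o(1).$$

Thus $C\le\mathcal I(a^K,b^K)+\omega_K$. Let $K\to\infty$.

*Converse for (5).* Let $\mathcal P=\{\varphi:0\le\varphi\le K,\ \mathbb E\varphi(G_0)\le1\}$, and define

$$\Phi(\varphi)=\lim_n\mathbb EJ(\varphi(H))=\mathcal I\big(a^K,\varphi(G_0)b^K\big).$$

This functional is concave. It is also $L^2$-continuous, because the gradient of $J$ is uniformly bounded. It therefore attains its maximum on the weakly compact set $\mathcal P$. Let $\varphi$ be a maximizer, and use it in (B.3).

The second derivative of $J$ along segments in $\mathcal P$ is bounded uniformly in $n$. Optimality of $\varphi$ therefore gives

$$\limsup_n\mathbb E\operatorname{tr}\big[\nabla(\chi(H)-\varphi(H))\big]\le0\qquad\text{for each }\chi\in\mathcal P .$$

Take $\psi$ from (B.1). It may be chosen real because $W$ is Hermitian. Then

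$$\mathbb E\big[\psi(G_0)(\chi(G_0)-\varphi(G_0))\big]\le2\epsilon\qquad\text{for all }\chi\in\mathcal P. \tag{B.4}$$

For a given $\Sigma=\Sigma(G)$, define $\chi(g)=\frac1n\sum_k\mathbb E[(F\Sigma F^*)_{kk}\,|\,G_k=g]$. Then $\chi\in\mathcal P$ and $\mathbb E\operatorname{tr}[\psi(H)\Sigma]=\mathbb E[\psi(G_0)\chi(G_0)]$. By (B.1) and (B.4), the expectation of the last term in (B.3) is at most $4\epsilon+o(1)$, uniformly in $\Sigma$.

Hence $C_G\le\Phi(\varphi)+\omega_K$. Since $J(\varphi(H))$ is monotone in the power gains, $\Phi(\varphi)\le\mathcal I(a,\varphi(G_0)b)$. Letting $K\to\infty$ completes the proof. ∎

## Appendix C: Proof of Theorem 3

*Lower bound.* Put $D=A^*A$ and $B=HH^*$, and assume first that $D$ is invertible. Then $J(I)=\operatorname{tr}\log D+\operatorname{tr}\log(D^{-1}+\gamma B)$. A circulant matrix has constant diagonal, so the Golden–Thompson inequality [15] gives

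$$\operatorname{tr}e^{-s(D^{-1}+\gamma B)}\le\operatorname{tr}\big(e^{-sD^{-1}}e^{-s\gamma B}\big)=\operatorname{tr}e^{-sD^{-1}}\cdot\operatorname{tr}e^{-s\gamma B}.$$

Inserting this in $\log x=\int_0^\infty(e^{-s}-e^{-sx})\,ds/s$ yields

$$J(I)\ge\frac1{n^2}\sum_{t,k}\log\big(1+\gamma|A_t|^2|G_k|^2\big).$$

The inequality extends to singular $D$ by continuity. By ergodicity, the two empirical laws converge almost surely, so the limit inferior of the right side is at least $C_0$. Applying this at SNR $\rho\gamma$ and using Lemma B.1(a) gives $C\ge C_0$.

*A weakly mixing pair attaining it.* Let $q_j=2^{3^j}$ and $\theta=\sum_{j\ge1}\varepsilon_j/q_j$, with independent fair bits $\varepsilon_j$. Let $Z$ be a stationary circular complex Gaussian process whose spectral measure is the law of $\theta$. This measure has no atoms, so $Z$ is weakly mixing [17, Ch. 14].

Take an independent copy $Z'$, and choose Borel maps such that $A_t=\phi_1(Z_t)$ and $G_k=\phi_2(Z'_k)$ have the prescribed marginals. Both processes are weakly mixing.

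Consider the blocklengths $n=q^2$ with $q=q_j$. The number $q\theta$ is within $2q^{-2}$ of an integer. Hence

$$\mathbb E|Z_{t+lq}-Z_t|^2\le16\pi^2/q^2,\qquad 0\le l<q .$$

Let $\tilde A$ and $\tilde H$ be built from the $q$-periodic extensions of the first $q$ truncated fading coefficients. Approximating the truncated maps in $L^2$ by Lipschitz functions shows that

$$\mathbb E\|A^K-\tilde A\|_2\to0,\qquad\mathbb E\|H^K-\tilde H\|_2\to0 .$$

The function $\sigma\mapsto\log(1+\gamma\sigma^2)$ is Lipschitz. By Mirsky's inequality for singular values [15], using $\tilde A\tilde H$ in place of $A^KH^K$ changes $\mathbb EJ(\Sigma)$ by $o(1)$, uniformly for $\|\Sigma\|\le K$.

Now use the discrete Zak basis

$$v_{t,k}=q^{-1/2}\sum_{l=0}^{q-1}e^{2\pi ikl/q}\,\mathbf e_{t+lq},\qquad0\le t,k<q,$$

where the $\mathbf e_s$ are the coordinate vectors. The vector $v_{t,k}$ is supported on times congruent to $t$ and on frequencies congruent to $k$, modulo $q$. Thus $\tilde A\tilde H$ is diagonal in this deterministic orthonormal basis, and each eigenvalue has squared modulus distributed as $a^Kb^K$. For this channel, Hadamard's and Jensen's inequalities give

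$$\mathbb EJ(\Sigma)\le\frac1n\sum_{t,k}\mathbb E\log\big(1+\gamma\,a^Kb^K\,v_{t,k}^*\Sigma v_{t,k}\big)\le C_0 .$$

Lemmas B.1(b) and B.2 now give $C\le C_0$.

*Strictness.* Let $U=(1+s_aa)^{-1}$ and $V=(1+s_bb)^{-1}$, which are independent with mean $\eta$. From (2) and (3),

$$C_0-\mathcal I(a,b)=\mathbb E\log\Big(1+\frac{(U-\eta)(V-\eta)}{\eta(1-\eta)}\Big).$$

The argument of the logarithm has mean $1$, and it is nonconstant when both gains are. Jensen's inequality is therefore strict. ∎

## Appendix D: Proof of Theorem 4

We use Wick's formula, with crossings weighted by averaged commutation phases, in the spirit of Speicher [18].

Write $A=\sum_jg_jT^j$ and $H=\sum_lh_lS^l$, where $T$ is the modulation, $S$ is the cyclic shift, and $TS=e^{2\pi i/n}ST$. For independent $j,j'\sim w$ and $l,l'\sim p$,

$$\kappa_n=\mathbb E\,e^{2\pi i(j-j')(l-l')/n}.$$

This expression is symmetric in the two profiles. Keeping only the terms $l=l'$ in the definition of $\kappa_n$ shows that $\max p_l\le\sqrt{\kappa_n}$, and likewise $\max w_j\le\sqrt{\kappa_n}$. Two applications of Cauchy–Schwarz give

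$$\big|\mathbb E f_1(j)f_2(l)e^{\pm2\pi ijl/n}\big|\le\kappa_n^{1/4}\qquad\text{whenever }|f_1|,|f_2|\le1. \tag{D.1}$$

*Sufficiency.* Let $Q=AHH^*A^*$. Wick's formula writes $\mathbb E\operatorname{tr}Q^m$ as a sum over $(m!)^2$ pairings, which match each $A$ with an $A^*$ and each $H$ with an $H^*$. Give the pairs independent indices $j_u\sim w$ and $l_v\sim p$. A pairing contributes

$$\mathbb E\exp\Big(\frac{2\pi i}n\sum_{u,v}\varepsilon_{uv}j_ul_v\Big),$$

where $\varepsilon_{uv}=\pm1$ if the $A$-pair $u$ crosses the $H$-pair $v$, and $\varepsilon_{uv}=0$ otherwise. Without such a crossing, the contribution is $1$. With one, conditioning on the other indices and applying (D.1) bounds it by $\kappa_n^{1/4}$.

The variance of $\operatorname{tr}Q^m$ is a sum over pairings that link two copies of the trace. We have $\operatorname{tr}T^jS^l=0$ unless $j\equiv l\equiv0\pmod n$. Thus the index of a linking pair is determined by the other indices, and each such pairing contributes at most $\sqrt{\kappa_n}$.

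If $\kappa_n\to0$, the moments of $Q$ therefore converge in $L^2$ to limits that do not depend on the profiles. These limits are at most $(m!)^2$, so by Carleman's criterion they determine a unique law $\mu$ on $[0,\infty)$. It follows that $J(I)\to\int\log(1+\gamma x)\,d\mu$ in $L^1$.

Uniform profiles give i.i.d. fading and $\kappa_n=1/n$. Hence (B.2) identifies this limit as $\mathcal I(a,b)$. All three parts of Lemma B.1 apply, and $C=\mathcal I(a,b)$.

*Necessity.* The same expansion gives

$$\mathbb E\operatorname{tr}Q=1,\qquad\mathbb E\operatorname{tr}Q^2=3+\kappa_n,\qquad\mathbb E\operatorname{tr}Q^3\le36 .$$

In particular, the first two moments of $\mu$ are $1$ and $3$. Put $\kappa=\limsup_n\kappa_n$. The bounds $x-\frac{x^2}2\le\log(1+x)\le x-\frac{x^2}2+\frac{x^3}3$, together with Lemma B.1(b),(c), give

$$C\le\gamma-\tfrac12(3+\kappa)\gamma^2+12\gamma^3,\qquad\mathcal I(a,b)\ge\gamma-\tfrac32\gamma^2 .$$

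Thus $C<\mathcal I(a,b)$ for $0<\gamma<\kappa/24$. ∎

## Appendix E: Proof of Proposition 1

(a) Take $\mathcal F_t=\sigma(Z_s:s\le t)$. Stationarity removes the supremum in Definition 1. Its two terms tend to zero by backward and forward martingale convergence, respectively.

(b) This is the argument for Bourgain's uniform Wiener–Wintner theorem [19]. Put $u_k=f(Z_k)$. For $L\le n$, van der Corput's inequality gives

$$\sup_\vartheta\Big|\frac1n\sum_ku_ke^{ik\vartheta}\Big|^2\le\frac4L\sum_{l=0}^{L-1}\Big|\frac1n\sum_{k=0}^{n-1-l}u_{k+l}\bar u_k\Big| .$$

By the ergodic theorem, the right side converges to $\frac4L\sum_{l<L}|\mathbb Eu_l\bar u_0|$. By weak mixing, this tends to zero as $L\to\infty$.

(c) By $L^1$ approximation, it suffices to treat a centered polynomial $f$ in $z$ and $\bar z$. Let $c_l$ denote the normalized sum in Definition 3.

The covariance of $f(Z_k)$ and $f(Z_0)$ is a polynomial, without constant term, in $\mathbb EZ_k\bar Z_0$ and its conjugate. Hence $\mathbb E|c_l|^2$ is a fixed linear combination of cyclic convolutions of $p$ and its reflection. Each such convolution is bounded by $\max p_l$. Parseval's identity also gives $\sum_l\mathbb E|c_l|^2=\mathbb E|f(Z_0)|^2$.

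Gaussian hypercontractivity [20] gives $\mathbb E|c_l|^4\le c_f(\mathbb E|c_l|^2)^2$, where $c_f$ depends only on the degree of $f$. Therefore

$$\mathbb E\max_l|c_l|^4\le\sum_l\mathbb E|c_l|^4=O\big(\max_lp_l\big)\to0.\qquad∎$$
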